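# Dimension growth of modular irreducible representations of quantized symplectic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov and Losev proved that a modular irreducible representation of a semisimple Lie algebra with regular rational central character has dimension of order $p^{k}$, where $2k$ is the Gelfand–Kirillov dimension of an associated primitive quotient. They expected the same for quantizations of symplectic singularities. We prove it for all rational quantizations of all conical symplectic resolutions, for quantizations finite over these, and for spherical Cherednik algebras of all complex reflection groups at rational parameters. We prove the upper bound, and the existence of a $p$-center, for every quantization of every conical symplectic singularity.

## 1. Introduction

### 1.1. Previous results

Let $U_\lambda$ be the central reduction of the enveloping algebra of a semisimple Lie algebra at a regular rational weight $\lambda$. Let $L$ be a simple module over its reduction to characteristic $p\gg0$. On suitable congruence classes of primes, $\dim L$ is a polynomial in $p$. Bezrukavnikov and Losev [BL1, Theorem 1.1(2)] proved that its degree is $\frac12\operatorname{GKdim}(U_\lambda/J)$, where $J$ is the largest primitive ideal whose reduction kills $L$. In [BL1, Remarks 1.2 and 4.4] they predicted the same law for quantizations of symplectic singularities.

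Their proof uses the Bezrukavnikov–Mirković canonical basis and Kazhdan–Lusztig cells. It also adapts an argument of Etingof about graded simple modules of type A Cherednik algebras. They later obtained Kazhdan–Lusztig type character formulas [BL2], again for Lie algebras.

For other quantizations, the general lower bounds I know are of Kac–Weisfeiler type [T]. They depend only on the $p$-character and say nothing when it is zero. Even the existence of a $p$-center is listed by Etingof [E, §2.6] as strongly expected in general. He records it as known for quotient singularities, Higgs and Coulomb branches, and Slodowy slices.

### 1.2. Setting

Let $X$ be a conical symplectic singularity over $\mathbb C$, with Poisson bracket of degree $-m<0$. A *quantization* of $X$ is a filtered algebra $B$ with $[B_{\le i},B_{\le j}]\subset B_{\le i+j-m}$ and $\operatorname{gr}B=\mathbb C[X]$ as graded Poisson algebras.

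The algebras we reduce modulo $p$ all have associated graded algebras finite over finitely generated central subalgebras. Finitely many such algebras, finitely generated modules and maps have models over a finitely generated ring $R\subset\mathbb C$. We take $R$ smooth over $\mathbb Z$ and, by generic freeness, the models free over $R$. A *reduction* is a base change along a homomorphism $R\to F=\overline{\mathbb F}_p$.

A statement holds *for general reductions* if, after enlarging $R$, it holds for every such homomorphism. A quantity is $o(1)$ if, for every $\varepsilon>0$, its absolute value is at most $\varepsilon$ for general reductions, uniformly in the simple module considered. For data defined over a number field, "for general reductions" means "for all sufficiently large $p$", by Chevalley's theorem.

The variety $X$ has finitely many symplectic leaves [K1]. Hence $B$ has finitely many prime ideals, and they are all primitive (Losev's appendix to [ES]).

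For a general reduction and a simple $B_F$-module $L$, there is a largest prime $J(L)\subset B$ whose reduction kills $L$. Indeed, $0$ is prime, and a sum $J_1+J_2$ of primes contains a product of primes containing it. These finitely many inclusions survive reduction. If $J_1$ and $J_2$ kill $L$, then so does one of the factors, because $L$ is simple. Put
$$k(L)=\tfrac12\operatorname{GKdim}B/J(L).$$
This is an integer, because the associated variety of $B/J(L)$ is a union of leaves.

For a conical symplectic resolution $Y$ and $\lambda\in H^2(Y,\mathbb C)$, let $A_\lambda$ be the quantization of $\operatorname{Spec}\mathbb C[Y]$ with period $\lambda$ [BK1, L1]. We call $\lambda$ *rational* if it lies in $H^2(Y,\mathbb Q)=\operatorname{Pic}(Y)\otimes\mathbb Q$.

### 1.3. New results

**Theorem A.** *Let $B$ be any quantization of any conical symplectic singularity $X$. There is a constant $C$ such that, for general reductions:*

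1. *the center of $B_F$ has associated graded algebra $F[X]^p$;*
2. *every simple $B_F$-module $L$ satisfies $\dim L\le Cp^{k(L)}$.*

**Theorem B.** *Suppose in addition that one of the following holds.*

* **(I)** *There are a conical symplectic resolution $Y$, a rational $\lambda$, and a filtered homomorphism $A_\lambda\to B$ with $\operatorname{gr}B$ finite over $\operatorname{gr}A_\lambda$. For example, $B=A_\lambda$.*
* **(II)** *$B$ is the spherical rational Cherednik algebra of a complex reflection group, with rational parameter as defined in §6.*

*Then there is a finite set $\Sigma\subset\mathbb Q_{>0}$ such that, for general reductions, every simple $B_F$-module $L$ satisfies*
$$\dim L=(\sigma_L+o(1))\,p^{k(L)}\qquad\text{for some }\sigma_L\in\Sigma .$$

There is no regularity assumption on the parameter, no congruence condition on $p$, and no restriction on the $p$-character. For the Springer resolution, Theorem B recovers the degree formula of [BL1]. Case (I) also covers all conical symplectic resolutions among quiver varieties, hypertoric varieties, parabolic Slodowy varieties and Coulomb branches. It further covers quantized nilpotent orbit covers with rational infinitesimal character. These covers, and the varieties in (II), often have no symplectic resolution.

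**Theorem C.** *In case (I), allow $\lambda\in H^2(Y,K)$ for a number field $K\subset\mathbb C$. There is $c>0$ such that, for general reductions, every simple $B_F$-module satisfies*
$$\dim L\ge c\,q^{\,k(L)/[K:\mathbb Q]},$$
*where $q$ is the cardinality of the image of $\mathcal O_K$ in $F$.*

Rationality cannot be dropped from Theorem B. For $\mathfrak{sl}_2$, let $\lambda$ be an irrational algebraic number with minimal polynomial $f\in\mathbb Z[x]$. Then $U_\lambda$ is simple, so $k(L)=1$ for all $L$. If $p\mid f(a)$ and $0<a<p$, some reduction has a simple module of dimension $a$. By Nagell's theorem [N], there are such pairs with $p/a\to\infty$.

For Lie algebras we also relate the leading coefficients of the dimension polynomials to Goldie rank polynomials (Corollary 3.2).

I do not prove the lower bound for arbitrary symplectic singularities. I also do not claim that $\dim L$ is exactly polynomial in $p$. Wherever it is, Theorem B gives its degree.

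The lower bound comes from a fixed linear combination of numbers $\dim(N\otimes L)$ with two properties. It is asymptotic to a nonzero multiple of $\dim L$ (§3), and it is divisible by $p^{k(L)}$ (§§4–6).

## 2. The center and the upper bound

For a general reduction, $S=F[X]$ is a normal domain and $p>m+1$. The reduction $U$ of $X^{\rm reg}$ has complement of codimension at least $2$, and carries a symplectic form $\omega$ of weight $m$.

**Lemma 2.1.** *For general reductions, $X_F$ is Frobenius split, and all weights of $H^0(U,\Omega^2)$ are positive.*

*Proof.* The variety $X$ has rational Gorenstein singularities [Be]. Its general reductions are therefore Gorenstein and $F$-rational [Ha], hence Frobenius split.

Let $\alpha\ne0$ be a $2$-form of weight $w$ on the complex variety $X^{\rm reg}$. Reflexive forms on klt varieties admit functorial pullbacks, compatible with ordinary pullback [Keb]. Pull $\alpha$ back along the contracting action $\mathbb A^1\times X^{\rm reg}\to X$. The result restricts to $s^w\alpha$ over $s\neq0$. It restricts to zero over $s=0$, where the map is constant. Thus $w>0$.

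The symplectic form identifies the module of $2$-forms on the smooth locus with the dual of the module of Kähler $2$-forms, up to a fixed shift. Taking this dual commutes with general reduction. ∎

We use the Cartier operator $\mathsf C$ on closed $1$-forms. It is additive, it satisfies $\mathsf C(f^p\theta)=f\,\mathsf C\theta$, and its kernel consists of the locally exact forms. For a vector field $v$, Cartier's formula is
$$\langle\mathsf C\theta,v\rangle^p=\theta(v^p)-v^{p-1}\theta(v).\tag{2.1}$$
The use of this operator in quantization goes back to [BK2].

*Proof of Theorem A(1).* Let $\mathbf B$ be the Rees algebra of $B_F$, with parameter $t$ of degree $1$. Write $\bar a\in S$ for the class of $a$ modulo $t$. The derivation $\delta_a=t^{-m}\operatorname{ad}a$ reduces to the Hamiltonian field $v_{\bar a}$. We choose signs so that $\iota_{v_f}\omega=df$. Since $S$ is normal, its Poisson center is $S^p$.

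Define graded subalgebras
$$Z_j=\{a\in\mathbf B:[a,\mathbf B]\subset t^{m+j}\mathbf B\}.$$
For $j\ge1$, the image of $Z_j$ in $S$ lies in $S^p$. We show by induction that it equals $S^p$. This holds for $j_0=(p-1)m$, since $\operatorname{ad}(x^p)=t^{pm}\delta_x^p$.

Assume it for some $j\ge j_0$. Then
$$Z_i=Z_j+t^i\mathbf B\qquad(0\le i\le j).\tag{2.2}$$
Indeed, for $i\ge1$ the hypothesis gives $Z_i=Z_j+tZ_{i-1}$, and we iterate.

*The obstruction.* For $a\in Z_j$, the derivation $\partial_a=t^{-m-j}\operatorname{ad}a$ reduces to a Poisson vector field $\xi_a$. So $\theta_a=\iota_{\xi_a}\omega$ is closed, and $\theta_{ab}=\bar a\theta_b+\bar b\theta_a$.

If $\bar a=0$, then (2.2) gives $a=tz+t^jb$ with $z\in Z_j$, and so $\theta_a=d\bar b$. Hence $f\mapsto\mathsf C\theta_a$, where $\bar a=f^p$, is a well-defined $F$-linear derivation $S\to H^0(U,\Omega^1)$. We can therefore write
$$\mathsf C\theta_a=\beta(v_f,-)\quad\text{with}\quad\beta\in H^0(U,\Omega^1\otimes\Omega^1).$$
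If $f$ has degree $i$ and $a$ has degree $pi$, then $\theta_a$ has weight $pi-j$. The Cartier operator divides weights by $p$. So $\beta=0$ unless $p\mid j$, in which case $\beta$ has weight $m-j/p$.

*The obstruction vanishes.* Suppose $p\mid j$. Since $p>m$ and $j\ge j_0$, we have $j\ge pm>j_0$. So $\beta$ has nonpositive weight, and by Lemma 2.1 it suffices to show that $\beta$ is alternating.

Let $f\in S$ have a lift $x\in\mathbf B$. By (2.2), write $x^p=a+t^{j_0}y$ with $a\in Z_j$. Taking adjoint actions gives $\delta_x^p=t^{j-j_0}\partial_a+\delta_y$. Therefore $v_f^p=v_{\bar y}$.

Next apply $\partial_a$ to $x^p=a+t^{j_0}y$. We have $\partial_a(a)=0$ and $\partial_a(x^p)=(\operatorname{ad}x)^{p-1}\partial_ax$. Thus $\delta_x^{p-1}\partial_ax=\partial_ay$, and so
$$v_f^{p-1}\xi_a(f)=\xi_a(\bar y).$$
Since $\theta_a(v_g)=-\xi_a(g)$, formula (2.1) gives $\beta(v_f,v_f)=0$. The fields $v_f$ take all values in each tangent space. So $\beta$ is alternating, and hence zero.

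*The induction step.* Every $\theta_a$ is now locally exact. Frobenius splitting splits the sequence $0\to\mathcal O_U^p\to\mathcal O_U\to d\mathcal O_U\to0$. Therefore $\theta_a=d\bar b$ for some $b\in\mathbf B$, and $a-t^jb\in Z_{j+1}$. This completes the induction.

Finally, if $j$ is large compared with a given degree, the elements of $Z_j$ of that degree commute with the generators of $\mathbf B$ for degree reasons. So every homogeneous element of $S^p$ is the symbol of a central element. Conversely, symbols of central elements are Poisson central. ∎

*Proof of Theorem A(2).* By part (1), $B_F$ is finite over a finitely generated central subalgebra. So $L$ is finite dimensional.

Fix one of the finitely many primes $J$, with $\operatorname{GKdim}B/J=2k$. Choose homogeneous $g_1,\dots,g_{2k}$ such that $\mathbb C[X]/\operatorname{gr}J$ is generated by finitely many elements, say $C_J$, over $\mathbb C[g_1,\dots,g_{2k}]$. This persists under general reduction.

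Suppose $J(L)=J$. Central elements with symbols $g_i^p$ act on $L$ by scalars. Hence $\operatorname{gr}\operatorname{Ann}L$ contains $(\operatorname{gr}J)_F$ and all $g_i^p$. It follows that
$$(\dim L)^2=\dim B_F/\operatorname{Ann}L\le C_J\,p^{2k}.\qquad∎$$

## 3. Dimensions and Goldie ranks

From now on fix a prime $J\subset B$. Put $\bar B=B/J$ and $2k=\operatorname{GKdim}\bar B$. We consider only simple modules $L$ with $J(L)=J$.

Let $Q$ be the simple Artinian quotient ring of $\bar B$. For a finitely generated right $\bar B$-module $N$, put
$$\operatorname{rk}N=\operatorname{length}(N\otimes_{\bar B}Q)/\operatorname{length}(Q).$$

**Proposition 3.1.** *We have* $\dim(N_F\otimes_{B_F}L)=(\operatorname{rk}N+o(1))\dim L$.

The proof adapts Stafford's method for generating torsion modules. That method is used in [JL, §4] to show that a simple Noetherian ring has a unique Sylvester rank function.

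*Proof.* Let $\delta(N)$ be the infimum of the numbers $c\ge0$ such that $\dim(N_F\otimes L)\le c\dim L$ for general reductions and all our $L$. Two models of $N$ become isomorphic after enlarging $R$, so this is well defined. The function $\delta$ is subadditive in extensions and does not increase on passing to quotients. Also $\delta(N^r)=r\delta(N)$ and $\delta(\bar B)\le1$.

If $N$ is not faithful, it is killed by a product of primes strictly containing $J$. Each such prime $J'$ satisfies $J'_FL=L$. Hence $\delta(N)=0$.

We claim that $\delta$ vanishes on torsion modules. Otherwise, Noetherian induction gives a torsion module $N$ with $\delta(N)>0$ whose proper quotients all have $\delta=0$. This $N$ is faithful.

Put $I_0=\bar B$. Successively choose $n_i\in N$ with $n_iI_{i-1}\ne0$, and put $I_i=I_{i-1}\cap\operatorname{ann}(n_i)$. This is possible because $N$ is faithful and each $I_i$ is an essential, hence nonzero, right ideal.

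The coordinate filtration on $N^r/(n_1,\dots,n_r)\bar B$ has subquotients $N/n_iI_{i-1}$. These are proper quotients of $N$. Therefore $r\delta(N)\le1$ for every $r$, a contradiction.

Now let $N$ be arbitrary, with $\operatorname{rk}N=a/b$. Then $N^b\otimes Q\cong Q^a$. Clearing denominators gives maps $\bar B^a\to N^b$ and $N^b\to\bar B^a$ with torsion cokernels. Tensoring them with $L$ gives both required inequalities. ∎

**Corollary 3.2.** *Let $\lambda$ and $\lambda+\nu$ be regular dominant rational weights of a semisimple Lie algebra, with $\nu$ integral. Let $J_\nu\subset U_{\lambda+\nu}$ and $L_\nu$ be the translates of $J\subset U_\lambda$ and $L$. Then*
$$\frac{\dim L_\nu}{\dim L}=\frac{\operatorname{Grk}(U_{\lambda+\nu}/J_\nu)}{\operatorname{Grk}(U_\lambda/J)}+o(1),$$
*where $\operatorname{Grk}$ is Goldie rank. Thus the leading coefficient of the dimension polynomial of $L_\nu$, as a function of $\nu$, is a constant multiple of Joseph's Goldie rank polynomial.*

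*Proof.* Translation is tensor product with a Morita bimodule $T$. The endomorphism ring of $(T/TJ)\otimes Q$ is the quotient ring of $U_{\lambda+\nu}/J_\nu$. So this module has length $\operatorname{Grk}(U_{\lambda+\nu}/J_\nu)$. Apply Proposition 3.1 to $T/TJ$. ∎

We will compute ranks as follows. Suppose $\operatorname{gr}\bar B$ is finite over a finitely generated graded commutative algebra $S$. Let $Z\subset\operatorname{Spec}S$ be a component of its support of dimension $2k$, and let $m_Z$ denote length at the generic point of $Z$.

The number $m_Z(\operatorname{gr}N)$ is independent of the good filtration and additive in $N$. It vanishes on $\bar B/s\bar B$ for regular $s$, hence on all torsion modules. Therefore
$$\operatorname{rk}N=m_Z(\operatorname{gr}N)/m_Z(\operatorname{gr}\bar B).\tag{3.1}$$

## 4. Divisibility

Let $K\subset\mathbb C$ be a number field. We take $R\supset\mathcal O_K$ and write $\mathfrak p=\ker(\mathcal O_K\to F)$.

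A *certificate for $J$ over $K$* consists of an algebra $\mathcal H$ as in §1.2, finitely many idempotents $e_i\in\mathcal H$, numbers $x_i\in\mathcal O_K$, and an $\mathcal H$-$\bar B$-bimodule $N$ finitely generated over $\bar B$. We require:

* **(a)** $\kappa:=\sum_i x_i\operatorname{rk}(e_iN)\ne0$;
* **(b)** for general reductions, $\sum_i x_i\dim e_iE\in\mathfrak p^k$ for every finite dimensional $\mathcal H_F$-module $E$.

**Lemma 4.1.** *If every prime of $B$ has a certificate over $\mathbb Q$, the conclusion of Theorem B holds. If every prime has a certificate over $K$, the conclusion of Theorem C holds.*

*Proof.* Take $E=N_F\otimes L$ and put $\zeta=\sum x_i\dim e_iE$. Proposition 3.1 gives
$$\zeta=(\kappa+o(1))\dim L.$$
So $\zeta$ is a nonzero element of $\mathfrak p^k$. Every conjugate of $\zeta$ has absolute value $O(\dim L)$, and the norm of $\zeta$ has absolute value at least $q^k$. This proves the assertion about Theorem C.

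If $K=\mathbb Q$, then $\zeta=ap^k$ for a nonzero integer $a$, which is bounded by Theorem A(2). Thus $\dim L/p^k=a/\kappa+o(1)$, and $a/\kappa$ ranges over a finite set of positive rationals. ∎

For $k=0$, condition (b) is empty and we can take $\mathcal H=N=\bar B$. Assume from now on that $k\ge1$.

Cyclic homology gives a way to check (b). We compute it with Connes' complex, whose term of degree $j$ consists of the coinvariants of the signed cyclic action on $\mathcal H^{\otimes(j+1)}$. The Chern character of an idempotent $e$ in $HC_{2k-2}$ is a universal nonzero multiple of $[e^{\otimes(2k-1)}]$.

**Proposition 4.2.** *If $\sum_i x_i[e_i^{\otimes(2k-1)}]=0$ in $HC_{2k-2}(\mathcal H)$, then (b) holds.*

*Proof.* Enlarge $R$ so that the cycle is a boundary over $R$ and $(2k)!$ is invertible. By smoothness, $R\to F$ lifts to the Witt vectors $\mathbb W=\mathbb W(F)$. Since $\mathcal H_R$ is free, the representation $E$ lifts to an $R$-linear map
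$$\rho:\mathcal H_R\to\operatorname{Mat}_{\dim E}(\mathbb W),$$
which is multiplicative modulo $p$. We apply Quillen's Chern–Simons construction [Q] to $\rho$.

Matrix-valued multilinear functions on $\mathcal H_R$ form a differential graded algebra. The product is concatenation, and
$$(df)(a_0,\dots,a_j)=\sum_{i=1}^j(-1)^if(a_0,\dots,a_{i-1}a_i,\dots,a_j).$$
Let $\natural f$ be the signed sum of $\operatorname{tr}f$ over the cyclic permutations of its arguments. This is a cyclic cochain. The map $\natural$ kills graded commutators, and $\natural d=-b\natural$, where $b$ is the Hochschild coboundary. Put
$$\Theta_s=s\,d\rho+s^2\rho^2,\qquad\psi=\int_0^1\natural(\rho\,\Theta_s^{k-1})\,ds.$$
The integral is the formal integral of a polynomial of degree $2k-2$.

For $d_s=d+[s\rho,-]$ we have $d_s\Theta_s=0$ and $\partial_s\Theta_s=d_s\rho$. Hence $\partial_s\natural\Theta_s^k=k\,\natural d(\rho\,\Theta_s^{k-1})$. Integrating gives
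$$\natural\Theta_1^k=-k\,b\psi.$$
Now $\Theta_1(a,a')=\rho(a)\rho(a')-\rho(aa')$ is divisible by $p$. So $\psi$ is a cyclic cocycle modulo $p^k$, and
$$\sum_i x_i\,\psi(e_i,\dots,e_i)\equiv0\pmod{p^k}.$$

For an idempotent $e$, direct substitution gives
$$\psi(e,\dots,e)=(2k-1)\operatorname{tr}g(\rho(e)),\qquad g(y)=\int_0^y(s^2-s)^{k-1}ds.$$
We have $g(y)\equiv0\bmod y^k$ and $g(y)\equiv g(1)\bmod(y-1)^k$. The number $g(1)=\pm((k-1)!)^2/(2k-1)!$ is a unit in $\mathbb W$.

By Hensel's lemma, $\rho(e)$ is conjugate to a block diagonal matrix with blocks congruent to $1$ and $0$ modulo $p$. The first block has size $\dim eE$. Thus $\operatorname{tr}g(\rho(e))\equiv g(1)\dim eE\pmod{p^k}$. The preimage of $p^k\mathbb W$ in $\mathcal O_K$ is $\mathfrak p^k$, so (b) follows. ∎

## 5. Symplectic resolutions

We construct certificates in case (I), for $\lambda\in H^2(Y,K)$. Write $A=A_\lambda$, $S=\mathbb C[Y]$, $2n=\dim Y$ and $\pi:Y\to\operatorname{Spec}S$.

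Let $\mathcal D$ be the $\mathbb G_m$-equivariant formal quantization of $Y$ with period $\lambda$, with $\hbar$ of degree $m$. The $\mathbb G_m$-finite part $A_\hbar$ of $H^0(Y,\mathcal D)$ specializes to $A$ at $\hbar=1$.

### 5.1. The algebra $\mathcal H$

By Kaledin [K2, Theorems 1.4 and 1.8], $Y$ has an equivariant vector bundle that is a tilting generator. Let $\mathcal T$ be its dual, twisted by an ample line bundle so that $H^{>0}(Y,\mathcal T)=0$. With $\Lambda=\operatorname{End}\mathcal T$, we have an $S$-linear equivalence
$$R\Gamma(\mathcal T\otimes-):D^b(\operatorname{Coh}Y)\xrightarrow{\ \sim\ }D^b(\Lambda\text{-mod}).\tag{5.1}$$
Since $Y$ is smooth, finitely generated $\Lambda$-modules have finite projective dimension.

Write $\mathcal T=\bigoplus\mathcal T_i$ as a sum of indecomposable equivariant bundles. Graded projective resolutions show that the grading shifts of the $\mathcal T_i^*$ span $K_0^{\mathbb G_m}(Y)$. This group surjects onto $K_0(Y)$. Dualizing, we see that the classes $[\mathcal T_i]$ span $K_0(Y)$.

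It follows that the $K$-span $\mathrm{Ch}_K$ of the classes $\operatorname{ch}\mathcal T_i$ is the $K$-span of all algebraic classes. In particular, it is a graded subring of $H^*(Y,\mathbb C)$ containing $\lambda$.

Since $\operatorname{Ext}^{>0}(\mathcal T,\mathcal T)=0$, each $\mathcal T_i$ deforms to an equivariant locally free right $\mathcal D$-module $\widetilde{\mathcal T}_i$; compare [L2, §1.5]. Put $\widetilde{\mathcal T}=\bigoplus\widetilde{\mathcal T}_i$. Let $\mathcal H_\hbar$ and $M_\hbar$ be the $\mathbb G_m$-finite parts of $\operatorname{End}_{\mathcal D}\widetilde{\mathcal T}$ and $H^0(Y,\widetilde{\mathcal T})$.

By cohomology vanishing, these are flat graded deformations of $\Lambda$ and $M_0=H^0(Y,\mathcal T)$. Setting $\hbar=1$ gives a filtered algebra $\mathcal H$ and an $\mathcal H$-$A$-bimodule $M$. Let $e_i$ be the projector onto $\widetilde{\mathcal T}_i$.

### 5.2. Chern characters

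We use the algebraic index theorem of Bressler, Nest and Tsygan [BNT, I, §4 and Theorem 4.6.1]. For the analytification $\mathcal D^{\rm an}$ it says the following.

> After inverting $\hbar$, the trace density identifies the completed Hochschild complex of $\mathcal D^{\rm an}$ with the constant sheaf $\mathbb C((\hbar))[2n]$. It extends to the cyclic complexes. It sends the Chern character of a locally free module $\mathcal P$ to $\operatorname{ch}(\mathcal P/\hbar\mathcal P)\,\tau$, where $\tau=\widehat A(Y)e^{\theta}$ and $\theta$ is the characteristic class of the quantization.

The symplectic form on $Y$ is exact, and $\theta=\pm\lambda$, with the sign depending on conventions. We use only that $\tau\in\mathrm{Ch}_K$ has constant term $1$.

In degree $2k-2$, cyclic homology is thereby identified with
$$\bigoplus_{j>n-k}H^{2j}(Y,\mathbb C((\hbar))),\tag{5.2}$$
and the Chern character is the corresponding truncation of $\operatorname{ch}(\mathcal P/\hbar\mathcal P)\tau$. Baranovsky and Ginzburg use the same theorem in characteristic zero to constrain the Chern classes of quantizable sheaves; see [Ba].

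**Proposition 5.1.** *If $\tau\sum x_i\operatorname{ch}\mathcal T_i$ lies in $H^{\le2n-2k}(Y,\mathbb C)$, then $\sum x_i[e_i^{\otimes(2k-1)}]=0$ in $HC_{2k-2}(\mathcal H)$.*

*Proof.* In Steps 1 and 2, Hochschild and cyclic complexes are relative to $\mathbb C[\hbar]$ and are $\hbar$-adically completed. For Zariski sheaves we take the Čech complex of a finite affine cover. By Connes' exact sequence, a map inducing an isomorphism on Hochschild homology also induces one on cyclic homology.

*Step 1: passage to sheaves.* Restriction and Morita invariance give maps
$$HC_*(\mathcal H_\hbar)\to HC_*(Y,\mathcal End_{\mathcal D}\widetilde{\mathcal T})\cong HC_*(Y,\mathcal D).$$
They take the Chern character of $e_i$ to that of $\widetilde{\mathcal T}_i$. Modulo $\hbar$, the map of Hochschild complexes is a quasi-isomorphism. This follows from (5.1), derived Morita invariance, and the equality $HH_*(\operatorname{Perf}Y)=HH_*(Y)$ [Kel]. The complexes are complete and torsion free, so the displayed map is an isomorphism.

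*Step 2: passage to the analytic topology.* We check that analytification identifies $HC_{2k-2}(Y,\mathcal D)[\hbar^{-1}]$ with (5.2). It suffices to compare Hochschild homology on an affine open subset.

For a complete torsion-free complex $C$, its décalage is
$$(\eta C)_j=\{c\in\hbar^{-j}C_j:bc\in\hbar^{1-j}C_{j-1}\}.$$
It is complete and agrees with $C$ after inverting $\hbar$. Its reduction modulo $\hbar$ is quasi-isomorphic to $H_*(C/\hbar)$ with the Bockstein differential.

For the algebraic and the analytic Hochschild complexes, the latter is the Poisson homology complex. The symplectic form identifies it with the de Rham complex $\Omega^{2n-\bullet}$ [Br]. Grothendieck's comparison of algebraic and analytic de Rham cohomology therefore gives a quasi-isomorphism of the décalages modulo $\hbar$. Completeness proves the claim.

*Step 3: removing the completion.* Put $z=\sum x_ie_i^{\otimes(2k-1)}$. By the index theorem and Steps 1 and 2, we have $\hbar^rz=bw$ for some $r$ and some chain $w$ in the completed Connes complex of $\mathcal H_\hbar$.

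The cycle $z$ has weight zero. Replace $w$ by its component of weight $rm$. The grading of $\mathcal H_\hbar$ is bounded below, so this component is an uncompleted chain. Now set $\hbar=1$. ∎

### 5.3. The bimodule

**Proposition 5.2.** *There is an $\mathcal H$-$\bar B$-bimodule $N$, finitely generated over $\bar B$, with $\operatorname{rk}N>0$ and the following property. For some linear functional $v$ on $H^*(Y,\mathbb C)$ vanishing on $H^{>2n-2k}$,*
$$\operatorname{rk}(e_iN)=v(\operatorname{ch}\mathcal T_i)\quad\text{for all }i.$$

*Proof.* Take a finite graded projective resolution $P_\bullet\to M_\hbar$ over $\mathcal H_\hbar$. By (5.1),
$$R\operatorname{Hom}_\Lambda(M_0,M_0)=R\Gamma(Y,\mathcal O_Y)=S.$$
Thus $A_\hbar\to\operatorname{Hom}_{\mathcal H_\hbar}(P_\bullet,M_\hbar)$ is a quasi-isomorphism modulo $\hbar$. By the graded Nakayama lemma it is a quasi-isomorphism.

Setting $\hbar=1$, we see that the right $A$-module $A$ is quasi-isomorphic to a bounded complex of direct summands of powers of $M$. Hence $M\otimes_A^LQ\ne0$. Since $Q$ is flat over $\bar B$, for some $j$ the bimodule
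$$N=\operatorname{Tor}^A_j(M,\bar B)$$
has positive rank.

Compute this Tor with Rees modules and divide by the torsion for the Rees parameter. This gives a bimodule filtration on $N$, good over $\bar B$, such that $\operatorname{gr}N$ is a subquotient of $\operatorname{Tor}_j^S(M_0,\operatorname{gr}\bar B)$. In particular, the left and right $S$-actions on $\operatorname{gr}N$ agree. So $\operatorname{gr}N$ is a finitely generated $\Lambda$-module supported in $\operatorname{Supp}_S\operatorname{gr}\bar B$.

By (5.1), $\operatorname{gr}N=R\Gamma(\mathcal T\otimes\mathcal F)$ for a bounded complex $\mathcal F$ supported over this set. Let $Z$ be as in (3.1). Then
$$m_Z(e_i\operatorname{gr}N)=\sum_l(-1)^l\,m_Z\,H^l(Y,\mathcal T_i\otimes\mathcal F).$$
The right side is additive in $\mathcal F$. By dévissage it suffices to treat $\mathcal F=\mathcal O_V$, for a subvariety $V$ lying over $\operatorname{Supp}_S\operatorname{gr}\bar B$.

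The contribution of $V$ is zero unless $\pi(V)=Z$. In that case it is $\chi(V_z,\mathcal T_i)$ for general $z\in Z$. Symplectic resolutions are semismall [K1], so $\dim V_z\le n-k$. By Riemann–Roch for the projective scheme $V_z$, this Euler characteristic is the pairing of $\operatorname{ch}\mathcal T_i$ with a homology class of degree at most $2n-2k$, independent of $i$. Formula (3.1) completes the proof. ∎

*Proof of Theorem B(I) and Theorem C.* The ring $\mathrm{Ch}_K$ is graded, and $\tau$ is a unit in it. So there are $x_i\in K$ with
$$\tau\sum_i x_i\operatorname{ch}\mathcal T_i=(\tau\operatorname{ch}\mathcal T)_{\le2n-2k}.$$
The difference between $\sum x_i\operatorname{ch}\mathcal T_i$ and $\operatorname{ch}\mathcal T$ lies in $H^{>2n-2k}$. Proposition 5.2 therefore gives
$$\sum_i x_i\operatorname{rk}(e_iN)=v(\operatorname{ch}\mathcal T)=\operatorname{rk}N>0.$$
After clearing denominators, this is condition (a). Propositions 5.1 and 4.2 give condition (b). Lemma 4.1 finishes the proof. ∎

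## 6. Rational Cherednik algebras

Let $W\subset GL(\mathfrak h)$ be a complex reflection group. Let $\mathcal H=H_{1,c}(W,\mathfrak h)$ and $B=e\mathcal He$, where $e$ is the averaging idempotent.

The algebra $\mathcal H$ is graded with $\mathfrak h^*$, $W$ and $\mathfrak h$ in degrees $1$, $0$ and $-1$. This grading is given by the commutator with the Euler element
$$\mathrm{eu}=\sum_j y_j^*y_j-\sum_sz_ss.$$
Here $y_j,y_j^*$ are dual bases of $\mathfrak h,\mathfrak h^*$, and $s$ runs over the reflections. In the conventions of [BE], $z_s=2c_s/(1-\lambda_s)$, where $\lambda_s$ is the nontrivial eigenvalue of $s$ on $\mathfrak h^*$.

We call $c$ *rational* if $\sum_{s\in W'}z_ss$ has rational eigenvalues on $\mathbb CW'$ for every parabolic subgroup $W'$. For Coxeter groups this means that all $c_s$ are rational. Write $z(\mu)$ for the eigenvalue of $\sum_s z_ss$ on an irreducible representation $\mu$ of $W$.

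### 6.1. An operator on class functions

Put $r(g)=\dim\mathfrak h^g$. For a class function $f$, put $(\mathsf zf)(g)=\sum_sz_sf(gs)$, so that $\mathsf z\chi_\mu=z(\mu)\chi_\mu$. With a formal variable $u$, define
$$f_u(g)=\det(1-e^ug\,|\,\mathfrak h^*)f(g),\qquad\Phi f(g)=[u^{r(g)}]\,(e^{u\mathsf z}f_u)(g).$$
We have $f_u(g)=O(u^{r(g)})$ and $r(gs)\ge r(g)-1$. Hence $(e^{u\mathsf z}f_u)(g)=O(u^{r(g)})$, and
$$\Phi f(g)=\sum_{i\ge0}\frac1{i!}\sum_{\substack{g'=gs_1\cdots s_i\\ r(g')=r(g)-i}}z_{s_1}\cdots z_{s_i}\,(-1)^{r(g')}{\det}'(1-g')\,f(g').\tag{6.1}$$
Here $\det'$ is the product of the nonzero eigenvalues on $\mathfrak h^*$. We need three properties of $\Phi$.

1. *If $g$ minimizes $r$ on the support of $f$, then $\Phi f(g)\neq0$.* Only the term $i=0$ of (6.1) contributes.

2. *$\Phi$ preserves the $\mathbb Q$-span of the characters.* This span is a ring preserved by $\mathsf z$, and it contains the coefficients of $\det(1-e^ug)$. It also contains the indicator function $1_j$ of $\{r=j\}$, since $r(g)$ depends only on the subgroup generated by $g$.

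3. *$\Phi$ commutes with induction from a parabolic subgroup $W'$, acting on the same $\mathfrak h$.* In each term of (6.1), dimensions force $\mathfrak h^{g'}=\mathfrak h^g\cap\bigcap_l\mathfrak h^{s_l}$. So $g'\in W'$ implies that $g$ and all $s_l$ lie in $W'$. Thus (6.1) commutes with extension by zero from $W'$. It also commutes with conjugation.

### 6.2. The certificate

For general reductions we identify the representations of $W$ over $F$ and over $\mathbb C$.

**Lemma 6.1.** *For general reductions, the $W$-character $\chi_E$ of any finite dimensional $\mathcal H_F$-module satisfies*
$$\Phi\chi_E(g)\in p^{r(g)}\,\overline{\mathbb Z}\otimes\mathbb Z_{(p)},$$
*where $\overline{\mathbb Z}$ is the ring of algebraic integers.*

*Proof.* Decompose $E$ into generalized eigenspaces $E_b$ for $F[\mathfrak h]$, with $b\in\mathfrak h_F$. As a $W$-module, $E$ is a sum of modules $\operatorname{Ind}_{W_b}^WE_b$. The explicit completion isomorphism of [BE, Theorem 3.2] is given by formulas valid over $F$. It makes $E_b$ a module over $H_{1,c}(W_b,\mathfrak h)_F$ on which $\mathfrak h^*$ acts nilpotently. By property 3 and additivity, we may assume that $E$ is simple and $\mathfrak h^*$ acts nilpotently.

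Then $E$ is a quotient of the graded module $\mathcal H_F\otimes_{F[\mathfrak h]\rtimes W}\mu$ for some $\mu$. Replacing the kernel by its submodule of lowest-degree terms does not change the $W$-character of the quotient. So we may assume that $E$ is graded, and then that it is simple as a graded module.

Its lowest component is killed by $\mathfrak h$. Since $z(\mu)\in\mathbb Z_{(p)}$ for all $\mu$, we can shift the grading so that $\mathrm{eu}$ acts on $E_j$ by $j$.

Consider any graded module with this property that is bounded below and has finite dimensional components. Map to it the Verma module induced from its lowest component. The kernel and cokernel have the same properties and start in higher degree. A representation $\mu$ can occur in the lowest degree $j$ only if $j+z(\mu)\equiv0\pmod p$. Iterating, we obtain a finite expansion
$$\det(1-e^ug)\sum_je^{ju}\chi_{E_j}(g)=\sum_{j+z(\mu)\equiv0\ (p)}a_{\mu,j}\,e^{ju}\chi_\mu(g),\qquad a_{\mu,j}\in\mathbb Z.$$

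Apply $e^{u\mathsf z}$ and take the coefficient of $u^{r(g)}$. On the left we get $\Phi\chi_E(g)$, since the graded character is $\chi_E+O(u)$. On the right we get
$$\sum a_{\mu,j}\,\frac{(j+z(\mu))^{r(g)}}{r(g)!}\,\chi_\mu(g),$$
which is divisible by $p^{r(g)}$. ∎

*Proof of Theorem B(II).* Put $N=\mathcal He\otimes_B\bar B$. Choose a primitive idempotent $e_\mu\in\mathbb CW$ for each irreducible $\mu$, and put
$$\phi=\sum_\mu\operatorname{rk}(e_\mu N)\chi_\mu.$$
This is nonzero, because $eN=\bar B$.

The module $\operatorname{gr}N$ is a $W$-equivariant coherent sheaf on $V=\mathfrak h\oplus\mathfrak h^*$. Let $Z\subset V/W$ be as in (3.1). Filter $\operatorname{gr}N$ by powers of the ideal of $Z$, and take fibers over a general point of $Z$. By (3.1), this expresses $\phi$ as a combination of characters induced from the stabilizer $W_v$ of a point $v$ over that general point.

We have $\dim V^{W_v}\ge\dim Z=2k$. So $\phi$ is supported on $\{r\ge k\}$.

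By property 1, there are $j\ge k$ and an irreducible character $\chi$ such that the functional
$$\ell(f)=\langle1_j\,\Phi f,\chi\rangle$$
satisfies $\ell(\phi)\ne0$. By property 2, the numbers $x_\mu=\ell(\chi_\mu)$ are rational. By Lemma 6.1,
$$\sum_\mu x_\mu\dim e_\mu E=\ell(\chi_E)\in p^k\mathbb Z_{(p)}$$
for every finite dimensional $E$. Clearing denominators gives a certificate over $\mathbb Q$, and Lemma 4.1 applies. ∎
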